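\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eproof}{\hfill$\square$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Classification of spectral self-similar measures]{On Cantor-Moran measures with bounded digits and the classification of spectral self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

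\begin{abstract}
We give a necessary and sufficient condition for the Cantor-Moran measure
$$
\mu=\delta_{\frac1{N_1}B_1}\ast\delta_{\frac1{N_1N_2}B_2}\ast\cdots=\mu_n\ast\mu_{>n}
$$
to be spectral when the integer digit sets $B_n$ are bounded and satisfy a condition on their greatest common divisors. No Hadamard triple is assumed. Up to translation, every spectrum is rational with an explicit denominator $q$. The measure is spectral if and only if each $L^2(\mu_n)$ is spanned by exponentials that are orthogonal except inside arithmetic blocks of at most $q$ elements.

\smallskip

For a self-similar measure $\mu_{N,D}$ with an arbitrary integer digit set, one explicit level $n$ suffices. Spectrality is therefore decidable. It depends only on $N$, on $\#D$ and on the cyclotomic factors of the mask polynomial. We deduce a closed-form classification in every prime power base, and we show that self-similar tiles whose base has at most two prime factors are spectral.
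\end{abstract}
\maketitle

\section{Introduction}

\begin{definition}
A Borel probability measure $\mu$ on $\R$ is {\it spectral} if $L^2(\mu)$ has an orthonormal basis of the form $E(\Lambda)=\{e^{2\pi i\lambda x}:\lambda\in\Lambda\}$. The set $\Lambda$ is then a {\it spectrum} of $\mu$.
\end{definition}

The subject began with Fuglede's comparison of spectral sets and translational tiles \cite{F}. It entered fractal geometry when Jorgensen and Pedersen \cite{JP} found a spectrum for the Cantor measure of ratio $1/4$ and proved that the one of ratio $1/3$ has none. Both belong to a family whose spectra were first studied by Strichartz \cite{S}. Given integers $N_n\ge2$ and finite sets $B_n\subset\Z$, write $\bN_n=N_1\cdots N_n$ and $\bN_0=1$. The associated {\it Cantor-Moran measure} is
$$
\mu=\delta_{B_1/\bN_1}\ast\delta_{B_2/\bN_2}\ast\cdots=\mu_n\ast\mu_{>n},
$$
where $\delta_A$ is the uniform probability measure on $A$ and $\mu_n$ is the convolution of the first $n$ factors. If $(N_n,B_n)=(N,D)$ for all $n$, we obtain the {\it self-similar measure} $\mu_{N,D}$. The basic problem is the following.

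\medskip

{\bf (Qu 1):} Which Cantor-Moran measures are spectral? In particular, for which $N$ and $D$ is $\mu_{N,D}$ spectral?

\medskip

Most known sufficient conditions come from one construction.

\begin{definition}
For finite sets $B,L\subset\Z$ of equal size, $(N,B,L)$ is a {\it Hadamard triple} if the columns of $[e^{-2\pi ibl/N}]_{b\in B,\,l\in L}$ are mutually orthogonal.
\end{definition}

\L aba and Wang \cite{LW} proved that a Hadamard triple generates a spectral self-similar measure. Dutkay, Haussermann and Lai \cite{DHL} extended this to all dimensions. An, Fu and Lai \cite{AFL} treated sequences of Hadamard triples with $B_n\subset\{0,\dots,N_n-1\}$ and $\liminf\#B_n<\infty$, and identified {\it equi-positivity} of the tails as the source of completeness. Li, Miao and Wang \cite{LMW} treated sequences drawn from finitely many triples whose digit sets have greatest common divisor one.

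\medskip

Necessary conditions are less well understood. \L aba and Wang conjectured that a spectral self-similar measure has equal weights, has ratio $1/N$ for an integer $N$, and has a digit set which after rescaling tiles $\Z/N\Z$. Deng and Chen \cite{DC} proved the first assertion. Following \cite{D,DHLau,AW}, a recent preprint of Lu \cite{Lu} proves the second for integer digits. The third is false: Dutkay and Jorgensen \cite{DJ} observed that $\mu_{4,\{0,1,8,9\}}$ is spectral. An and Lai \cite{AL} explained this example by their product-form Hadamard triples. As far as we know, {\bf (Qu 1)} has been answered only for special digit sets, such as consecutive digits \cite{DHLau}, at most four digits \cite{D,AHL}, certain product forms \cite{LWZ}, and Moran measures with two or three digits \cite{CDL}. We answer it for every self-similar measure $\mu_{N,D}$ with integer digits.

\subsection{Main results} Throughout the paper the digits are bounded. After a translation, this means that for some $M\ge1$,
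$$
0\in B_n\subset\{0,1,\dots,M\}\quad\mbox{for all }n.
$$
The integers $N_n\ge 2$ are arbitrary. Let $P_B(z)=\sum_{b\in B}z^b$ be the {\it mask polynomial} of $B$, and let $\Phi_s$ be the $s$-th cyclotomic polynomial. We fix a positive integer $q$ that is divisible by every $s$ for which $\Phi_s$ divides some $P_{B_n}$, and we put
$$
G_n=\frac{\bN_n}{q}\Z,\qquad\mbox{so that}\quad \tfrac1q\Z=G_0\supset G_1\supset G_2\supset\cdots.
$$
A mask polynomial may have zeros on the unit circle that are not roots of unity. Our first result says that a spectrum never uses them.

\begin{theorem}\label{main1}
Every spectrum of $\mu$ that contains $0$ is contained in $\frac1q\Z$.
\end{theorem}

\begin{definition}\label{def_block}
A set $L\subset\frac1q\Z$ is a {\it block spectrum of level $n$} if
\begin{enumerate}
\item[(i)] $E(L)$ spans the finite-dimensional space $L^2(\mu_n)$;
\item[(ii)] $\widehat{\mu_n}(l-l')=0$ whenever $l,l'\in L$ and $l-l'\notin G_n$.
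\end{enumerate}
The nonempty intersections of $L$ with cosets of $G_n$ are its {\it blocks}.
\end{definition}

Both conditions depend only on $L$ modulo $\bN_n$, so there are finitely many candidates at each level. Modulo $\bN_n$, a block has at most $q$ elements, however large $n$ is. We will use the following condition.

\medskip

{\bf (G)} There is $T\ge1$ such that $\gcd(B_{n+1}\cup\dots\cup B_{n+T})=1$ for all large $n$.

\begin{theorem}\label{main2}
If $\mu$ is spectral, then it has a block spectrum of every level. Conversely, if {\bf (G)} holds and there is a block spectrum of every level, then $\mu$ is spectral.
\end{theorem}

\begin{corollary}\label{cor_local}
If {\bf (G)} holds and $\mu_n$ is spectral for infinitely many $n$, then $\mu$ is spectral.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item[(1)] Condition {\bf (G)} cannot simply be dropped. For $N_n=2$, $B_1=\{0,1\}$ and $B_n=\{0,3\}$ for $n\geq2$, every $\mu_n$ is spectral but $\mu$ is not (see \cite[Section 9]{AFL}).

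\smallskip

\item[(2)] We outline the proof and its sources. Theorem \ref{main1} rests on a version for subspaces of the theorem of Fu and Song \cite{FS} that spectra of finite sets of integers are rational. A finite partition of orthogonal sets into cosets also appears in \cite{Lu}, and sorting a spectrum into residue classes is standard (see \cite{DHLau,AW}). In the converse half of Theorem \ref{main2}, we choose frequencies inductively as in \cite{DHL,AFL}. Equi-positivity is not available: the measure $\mu_{4,\{0,1,8,9\}}$ equals each of its rescaled tails, and its Fourier transform vanishes on $\frac14+\Z$. We replace it with a weighted estimate for blocks, Proposition \ref{prop_equi}.
\end{enumerate}
\end{remark}

\subsection{Self-similar measures} Translating and dilating $D$ does not affect spectrality. We therefore always assume that
$$
\min D=0,\qquad \gcd D=1,\qquad m:=\#D\ge2.
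$$
Then {\bf (G)} holds, and the criterion reduces to a single matrix.

\begin{theorem}\label{main3}
Let $k=q+2^q$. The measure $\mu_{N,D}$ is spectral if and only if there is a set $L\subset\{0,1,\dots,qN^k-1\}$ with $\#L=m^k$ such that the square matrix
$$
\left[\exp\left(-2\pi i\,\frac{l}{q}\Big(\frac{d_1}{N}+\dots+\frac{d_k}{N^k}\Big)\right)\right]_{(d_1,\dots,d_k)\in D^k,\ l\in L}
$$
is invertible, and its columns $l$ and $l'$ are orthogonal whenever $l\not\equiv l'\pmod{N^k}$. In particular, it is decidable from $(N,D)$ whether $\mu_{N,D}$ is spectral.
\end{theorem}

Together with \cite{DC} and \cite{Lu}, this classifies the spectral self-similar measures on the line with a common ratio in $(0,1)$, rational digits and arbitrary positive weights. The answer depends on the digits only through their number and their cyclotomic factors.

\begin{theorem}\label{main4}
Suppose that $\#D'=\#D$ and that every cyclotomic polynomial dividing $P_D$ also divides $P_{D'}$. If $\mu_{N,D}$ is spectral, then so is $\mu_{N,D'}$.
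\end{theorem}

When one prime governs the zeros, the criterion can be solved in closed form. Let $v_p$ denote the $p$-adic valuation, and let $I_p=\{i\ge1:\Phi_{p^i}\mid P_D\}$.

\begin{theorem}\label{main5}
Let $p$ be a prime. Suppose that $v_p(s)\in I_p$ whenever $\Phi_s\mid P_D$ and $s$ divides a power of $N$. Then $\mu_{N,D}$ is spectral if and only if
$$
p\mid N,\qquad \#D=p^{\#I_p},\qquad\mbox{and the elements of $I_p$ are distinct modulo }v_p(N).
$$
The hypothesis holds for every $D$ when $N$ is a power of $p$. It holds for every $N$ when $\#D\le4$ and $p\mid\#D$.
\end{theorem}

The case $\#D=4$ recovers the classification of An, He and Lai \cite{AHL} for integer digits. Finally, let $K(N,D)$ denote the support of $\mu_{N,D}$. An and Lai \cite{AL} proved the next statement for $N=p_1^ap_2$.

\begin{corollary}\label{cor_tile}
Let $\#D=N=p_1^ap_2^b$ with $p_1,p_2$ prime. If $K(N,D)$ has positive Lebesgue measure, then normalized Lebesgue measure on $K(N,D)$ is spectral.
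\end{corollary}

\subsection{Organization of the paper} Section 2 fixes notation and collects preliminary lemmas. Section 3 proves Theorem \ref{main1}. Section 4 develops block spectra and proves the first half of Theorem \ref{main2}. Section 5 proves the converse and Corollary \ref{cor_local}. Section 6 proves the results on self-similar measures, and Section 7 describes what remains open.

\section{Notations and known results}

\subsection{Fourier transforms} We write $e_\lambda(x)=e^{2\pi i\lambda x}$ and $\widehat\mu(u)=\int e^{-2\pi iux}d\mu(x)$, so that $\langle e_\xi,e_\lambda\rangle=\widehat\mu(\lambda-\xi)$. Let $m_n=\widehat{\delta_{B_n}}$, and let $\nu_{>n}$ be the image of $\mu_{>n}$ under $x\mapsto\bN_nx$. Then
\begin{equation}\label{eq_prod}
\widehat{\mu_n}(u)=\prod_{i=1}^nm_i(u/\bN_i),\qquad \widehat\mu(u)=\widehat{\mu_n}(u)\,\widehat{\nu_{>n}}(u/\bN_n).
\end{equation}
The function $\widehat{\mu_n}$ has period $\bN_n$, and $\nu_{>n}$ is supported in $[0,2M/N_{n+1}]\subset[0,M]$. The infinite product for $\widehat\mu$ converges absolutely, so it vanishes only where one of its factors does. By the choice of $q$,
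\begin{equation}\label{eq_zero}
u\in\Q\ \mbox{ and }\ m_i(u/\bN_i)=0\quad\Longrightarrow\quad u\in G_i.
\end{equation}
For a probability measure $\nu$ on $[0,a]$ we have
\begin{equation}\label{eq_lip}
|\widehat\nu(y)-\widehat\nu(y')|\le2\pi a|y-y'|.
\end{equation}

\begin{lemma}\label{lem_descend}
If $E(\Lambda)$ is complete in $L^2(\mu)$, then it spans $L^2(\mu_n)$ for every $n$.
\end{lemma}

\begin{proof}
Let $g\in L^2(\mu_n)$ be orthogonal to $E(\Lambda)$. The complex measure $(g\mu_n)\ast\mu_{>n}$ has a bounded density with respect to $\mu$. Its Fourier transform $\widehat{g\mu_n}\cdot\widehat{\mu_{>n}}$ vanishes on $\Lambda$, so this measure is zero. Hence the entire function $\widehat{g\mu_n}$ vanishes near $0$, and $g=0$.
\end{proof}

\begin{lemma}\label{lem_few}
There is an integer $J=J(M)$ with the following property. For every $\eta>0$ there is $\epsilon\in(0,\frac12]$ such that, for every probability measure $\nu$ on $[0,M]$, any $\eta$-separated subset of $[0,1]$ contains at most $J$ points where $|\widehat\nu|<\epsilon$.
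\end{lemma}

\begin{proof}
We have $\widehat\nu(0)=1$ and $|\widehat\nu(z)|\le e^{2\pi M|z|}$ on $\mathbb C$. By Jensen's formula, $\widehat\nu$ has at most $J=J(M)$ zeros in $[0,1]$. Hence $\max_j|\widehat\nu(y_j)|$ is positive for every $\eta$-separated tuple $(y_0,\dots,y_J)$ in $[0,1]$. This quantity is continuous in $(\nu,y_0,\dots,y_J)$. These data range over a compact set, with the weak topology on measures, so it is bounded below.
\end{proof}

\begin{lemma}\label{lem_gcd}
Assume {\bf (G)} and put $F_i(u)=\prod_{j=i+1}^{i+T}|m_j(u/\bN_j)|$.
\begin{enumerate}
\item[(1)] There is $\theta_1<1$ such that $F_i(u)\le\theta_1$ for all large $i$ and all $u\in G_{i+T}\setminus\bN_i\Z$.
\item[(2)] If $\{N_n\}$ is bounded and $\delta>0$, there is $\theta_2<1$ such that $F_i(u)\le\theta_2$ for all large $i$ and all $u$ with $\dist(u/\bN_i,\Z)\ge\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
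Suppose that $F_i(u)=1$. Since $0\in B_j$, we get $bu/\bN_j\in\Z$, and hence $bu/\bN_i\in\Z$, for all $b\in B_j$ and $i<j\le i+T$. By {\bf (G)}, $u\in\bN_i\Z$. In (1), every $u/\bN_j$ lies in $\frac1q\Z$, so $F_i(u)$ takes only finitely many values. In (2), $F_i$ is one of finitely many continuous $1$-periodic functions of $u/\bN_{i+T}$, and compactness applies.
\end{proof}

\subsection{Known results} We use two classical facts. By Kronecker's theorem, an algebraic integer all of whose conjugates have modulus one is a root of unity. By Schur's theorem, the entrywise product of a positive definite matrix and a positive semidefinite matrix with positive diagonal is positive definite. The next theorem is needed only for Corollary \ref{cor_tile}.

\begin{theorem}\label{thm_known}
\begin{enumerate}
\item[(1)] {\rm(\cite{CM,La})} If a finite set $A\subset\Z$ tiles $\Z$ by translations and $\#A$ has at most two prime factors, then $\delta_A$ is spectral.
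\item[(2)] {\rm(\cite{LLR})} If $\#D=N$ and $K(N,D)$ has positive Lebesgue measure, then $D$ tiles $\Z$ by translations.
\end{enumerate}
\end{theorem}

\section{Rationality of spectra}

We apply a Galois automorphism to an orthogonal decomposition of $L^2(\mu_n)$ and then use Kronecker's theorem. The following lemma shows that the conjugated frequencies must keep a common modulus.

\begin{lemma}\label{lem_rigid}
Let $X\subset\R$ be finite. Let $H_1,\dots,H_r$ be positive semidefinite matrices indexed by $X$, with positive diagonals, and let $t_1,\dots,t_r\in\R$. Suppose that the matrices $\Pi_j(x,y)=e^{t_j(x-y)}H_j(x,y)$ satisfy $\sum_j\Pi_j=I$ and $\Pi_j\Pi_k=0$ for $j\neq k$. Then $t_1=\dots=t_r$.
\end{lemma}

\begin{proof}
Suppose not. Conjugation by $\diag(e^{-cx})$ replaces each $t_j$ by $t_j-c$. We may thus assume that no $t_j$ is zero and that both signs occur. Put
$$
\Pi^{\pm}=\sum_{\pm t_j>0}\Pi_j,\qquad A^{\pm}(x,y)=\sum_{\pm t_j>0}e^{-|t_j||x-y|}H_j(x,y).
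$$
The kernel $e^{-t|x-y|}$ is positive definite for $t>0$. By Schur's theorem, $A^+$ and $A^-$ are positive definite, so $\tr(A^+A^-)>0$.

For $x\le y$, the definitions give $\Pi^+(x,y)=A^+(x,y)$ and $\Pi^-(y,x)=A^-(y,x)$. For $x<y$, the identity $\Pi^++\Pi^-=I$ then gives $\Pi^-(x,y)=-A^+(x,y)$ and $\Pi^+(y,x)=-A^-(y,x)$. Therefore
$$
0=\tr(\Pi^+\Pi^-)=\sum_xA^+(x,x)A^-(x,x)+2\sum_{x<y}A^+(x,y)A^-(y,x).
$$
Since $A^\pm$ are Hermitian, the real part of the right side is $\tr(A^+A^-)$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop_rational}
Let $0\in\Lambda\subset\R$. Suppose that $E(\Lambda)$ spans $L^2(\mu_n)$, and that $\widehat{\mu_n}(\lambda-\lambda')=0$ whenever $\lambda,\lambda'\in\Lambda$ and $\lambda-\lambda'\notin\Q$. Then $\Lambda\subset\Q$.
\end{proposition}

When $E(\Lambda)$ is an orthogonal basis, this is the theorem of Fu and Song \cite{FS}.

\begin{proof}
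Let $X=\bN_n\supp\mu_n\subset\Z$. Let $W$ be the diagonal matrix of the rational weights $w(x)=\mu_n(\{x/\bN_n\})$. Different cosets of $\Q$ in $\Lambda$ span orthogonal subspaces of $L^2(\mu_n)=\ell^2(X,w)$. So there are finitely many of them, say with representatives $\lambda_1=0,\lambda_2,\dots,\lambda_r$. Suppose that $r\ge2$, and put $z_j=e^{2\pi i\lambda_j/\bN_n}$.

For $j\ge2$ we have $\widehat{\mu_n}(\lambda_j)=0$, so a positive power of $z_j$ is a root of a monic polynomial $P_{B_i}$. Thus $z_j$ is an algebraic integer. It is not a root of unity, because $\lambda_j$ is irrational. By Kronecker's theorem, some automorphism $\tau$ of $\overline\Q$ has $|\tau z_2|\ne1=|\tau z_1|$.

The subspace spanned by the $j$-th coset has a basis of vectors $(z_j^x\zeta^x)_{x\in X}$, where the $\zeta$ are roots of unity. Let $V_j$ be the matrix with columns $(\zeta^x)_{x\in X}$, and let $Z_j=\diag(z_j^x)$. The orthogonal projection onto this subspace is
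$$
Z_jK_jZ_j^{-1}W,\qquad\mbox{where}\quad K_j=V_j(V_j^*WV_j)^{-1}V_j^*.
$$
These projections have algebraic entries, sum to $I$, and have pairwise products zero. The last two properties persist when we apply $\tau$ to all entries and then conjugate by $W^{1/2}$.

On roots of unity, $\tau$ commutes with complex conjugation. Hence $\tau(K_j)$ is given by the same formula with $\tau(V_j)$ in place of $V_j$. It is therefore positive semidefinite with positive diagonal. Write $\tau z_j=e^{t_j}u_j$ with $t_j\in\R$ and $|u_j|=1$. The new matrices have entries $e^{t_j(x-y)}H_j(x,y)$, where
$$
H_j(x,y)=u_j^{x-y}\sqrt{w(x)w(y)}\;\tau(K_j)(x,y)
$$
is again positive semidefinite with positive diagonal. Since $t_1\ne t_2$, this contradicts Lemma \ref{lem_rigid}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main1}.} Let $\Lambda\ni0$ be a spectrum. Let $\Theta$ be the finite set of irrational points of $(0,1)$ at which some $m_i$ vanishes. If $\Theta$ is empty, then $\Lambda\subset\Q$ already. Otherwise choose a $\Q$-linear map $\ell:\R\to\Q$ with $\ell(1)=0$ and $\ell(\Theta)\subset\Z\setminus\{0\}$.

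An irrational element of $\Lambda-\Lambda$ is a zero of some factor $m_i(\cdot/\bN_i)$. So $\ell$ maps it to $\bN_i\ell(\theta)$ for some $\theta\in\Theta$. Rational elements are mapped to $0$.

We claim that $\ell(\Lambda)$ is bounded. If not, fix a nonzero $a\in\ell(\Lambda)$ and an index $k$ with $\bN_k>|a|$. Take $b\in\ell(\Lambda)$ such that $|b|$ and $|b-a|$ both exceed $\bN_k\max_\Theta|\ell|$. Then $b$ and $b-a$ both have the form $\bN_i\ell(\theta)$ with $i>k$. Hence $\bN_k$ divides $a$, which is impossible.

It follows that the indices $i$ arising from irrational differences are bounded, say by $n$. So $\widehat{\mu_n}$ vanishes at every irrational element of $\Lambda-\Lambda$. By Lemma \ref{lem_descend} and Proposition \ref{prop_rational}, $\Lambda\subset\Q$. Now (\ref{eq_zero}) gives $\Lambda\subset\frac1q\Z$. \eproof

\section{Block spectra and towers}

\noindent{\bf Proof of Theorem \ref{main2} (necessity).} Let $\Lambda\ni0$ be a spectrum. It lies in $\frac1q\Z$ by Theorem \ref{main1}, and it spans $L^2(\mu_n)$ by Lemma \ref{lem_descend}. If $u\in\Lambda-\Lambda$ and $u\notin G_n$, then $m_i(u/\bN_i)=0$ for some $i$, and (\ref{eq_zero}) forces $i<n$. Hence $\widehat{\mu_n}(u)=0$, and $\Lambda$ is a block spectrum of level $n$. \eproof

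\subsection{The subspace spanned by a block} From now on we replace a block spectrum $L$ of level $n$ by $L+\bN_n\Z$, so that it is $\bN_n$-periodic. For a block $R$, let $W_R\subset L^2(\mu_n)$ be the span of $E(R)$, and let $\Pi_R$ be the orthogonal projection onto $W_R$. By definition, $L^2(\mu_n)$ is the orthogonal sum of the spaces $W_R$.

Let $\pi_n$ be the image of $\mu_n$ under $x\mapsto\bN_nx \bmod q$. Since
\begin{equation}\label{eq_char}
e_{l+a\bN_n/q}(x)=e_l(x)\,e^{2\pi ia(\bN_nx)/q},
\end{equation}
the space $W_R$ is isometric to the span in $L^2(\pi_n)$ of a set of characters of $\Z/q\Z$. This gives an estimate that is uniform in $n$.

\begin{lemma}\label{lem_uniform}
There is $C_0=C_0(M,q)$ such that, for every $n$, every block $R$ of level $n$ and every $f\in L^2(\mu_n)$,
$$
\max_{l\in R}|\langle f,e_l\rangle|^2\le\|\Pi_Rf\|^2\le C_0\max_{l\in R}|\langle f,e_l\rangle|^2.
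$$
\end{lemma}

\begin{proof}
The first inequality is clear. For the second, we first show that every atom of $\pi_n$ has mass at least $(M+1)^{-q}$.

The measure $\pi_n$ is the law of a sum of $n$ independent random elements of $\Z/q\Z$. Each of them can take the value $0$, and takes each of its values with probability at least $1/(M+1)$. Add them one at a time, and mark those that enlarge the set of possible values. Fewer than $q$ are marked, and the marked summands alone attain every value in $Y=\supp\pi_n$. Each value of an unmarked summand stabilizes the set of values reached before it, and hence stabilizes $Y$. So, conditionally on the unmarked summands, each point of $Y$ has probability at least $(M+1)^{-q}$.

Now choose a basis of $W_R$ from $E(R)$; it has at most $q$ elements. By (\ref{eq_char}), its Gram matrix dominates $(M+1)^{-q}$ times the Gram matrix of a linearly independent set of characters in $\ell^2(Y)$. There are finitely many matrices of the latter kind. So the least eigenvalue is bounded below in terms of $M$ and $q$, and the second inequality follows.
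\end{proof}

\subsection{Towers}

\begin{lemma}\label{lem_restrict}
If $L$ is a block spectrum of level $n+1$, then $L+\bN_n\Z$ is a block spectrum of level $n$.
\end{lemma}

\begin{proof}
Since $0\in B_{n+1}$, we have $\supp\mu_n\subset\supp\mu_{n+1}$, so $E(L)$ spans $L^2(\mu_n)$. Let $u\in L-L$ with $u\notin G_n$. Then $u\notin G_{n+1}$, so $\widehat{\mu_{n+1}}(u)=0$. By (\ref{eq_zero}) the last factor is nonzero, so $\widehat{\mu_n}(u)=0$.
\end{proof}

\begin{definition}
A {\it tower} is a sequence $L_1\supset L_2\supset\cdots$ in which $L_n$ is a block spectrum of level $n$ and $L_n=L_{n+1}+\bN_n\Z$. A number {\it lies on the tower} if it belongs to every $L_n$.
\end{definition}

There are finitely many block spectra at each level. So if every level has one, Lemma \ref{lem_restrict} and K\"onig's lemma produce a tower. Two distinct numbers on a tower are incongruent modulo $G_n$ for large $n$, so their exponentials are orthogonal in $L^2(\mu)$. A given tower may carry few such numbers, but we can move it.

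\begin{lemma}\label{lem_move}
Let $\{L_k\}$ be a tower, let $\mathcal R$ be a family of blocks of $L_n$, and let $\lambda_R\in R$ for $R\in\mathcal R$. Then there is a tower on which every $\lambda_R$ lies, and which agrees with $\{L_k\}$ inside each block of $L_n$ not in $\mathcal R$.
\end{lemma}

\begin{proof}
For $R\in\mathcal R$ and $k\ge n$, choose $\gamma_{R,k}\in L_k$ with $\gamma_{R,n}=\lambda_R$ and $\gamma_{R,k+1}\equiv\gamma_{R,k}\pmod{\bN_k}$. For $k\ge n$, define $L_k'$ by translating each part $L_k\cap R$, $R\in\mathcal R$, by $\lambda_R-\gamma_{R,k}$. This shift lies in $\bN_n\Z$, so the part stays inside $R$. Put $L'_k=L_k$ for $k<n$. Then $\lambda_R\in L_k'$ and $L'_k=L'_{k+1}+\bN_k\Z$ for all $k$.

Differences within one block of $L_n$ are unchanged. Differences between two blocks of $L_n$ are zeros of $\widehat{\mu_n}$. Hence $L'_k$ satisfies Definition \ref{def_block}(ii). Translating a part multiplies its span in $L^2(\mu_k)$ by a unimodular function, which preserves its dimension. The spans of the parts are orthogonal before and after the move, so $E(L_k')$ still spans $L^2(\mu_k)$.
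\end{proof}

\section{Weighted equi-positivity and completeness}

In this section we assume {\bf (G)}. Given a tower and $\xi\in\R$, define the {\it mass} of a block $R$ of $L_n$ by
$$
\sigma_\xi(R)=\|\Pi_Re_\xi\|^2_{L^2(\mu_n)}.
$$
At each level the masses add up to $1$.

\subsection{Properties of the mass}

\begin{lemma}\label{lem_add}
If $R$ is a block of $L_n$ and $k>n$, then $\sigma_\xi(R)=\sum\sigma_\xi(R')$, where the sum is over the blocks $R'$ of $L_k$ contained in $R$.
\end{lemma}

\begin{proof}
On $\supp\mu_k$, write $e_\xi=\sum_Rf_R$, where $f_R$ is a finite combination of elements of $E(L_k\cap R)$. Then $\|f_R\|^2_{L^2(\mu_k)}=\sum_{R'\subset R}\sigma_\xi(R')$.

Write $\mu_k=\mu_n\ast\omega$, and fix $y\in\supp\omega$. On $\supp\mu_n$ we have $e_\xi(y)e_\xi=\sum_Rf_R(\cdot+y)$, with $f_R(\cdot+y)\in W_R$. Thus $f_R(\cdot+y)=e_\xi(y)\Pi_Re_\xi$, and its squared norm in $L^2(\mu_n)$ is $\sigma_\xi(R)$. Integrating with respect to $\omega$ proves the lemma.
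\end{proof}

\begin{lemma}\label{lem_atom}
Let $\lambda$ lie on the tower, and let $R_n$ be the block of $L_n$ containing $\lambda$. Then $\sigma_\xi(R_n)\to|\widehat\mu(\lambda-\xi)|^2$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Put $v=\lambda-\xi$. In $L^2(\mu_n)$ let $f=e_\xi-\widehat{\mu_n}(v)e_\lambda$. Then $f\perp e_\lambda$, so $\sigma_\xi(R_n)=|\widehat{\mu_n}(v)|^2+\|\Pi_{R_n}f\|^2$. By Lemma \ref{lem_uniform}, it suffices to show that
\begin{equation}\label{eq_decouple}
\langle f,e_{\lambda+u}\rangle=\widehat{\mu_n}(v+u)-\widehat{\mu_n}(v)\widehat{\mu_n}(u)
\end{equation}
tends to $0$ uniformly in $u\in G_n$.

Fix a large $k$. For $n>k$, write $\widehat{\mu_n}=\widehat{\mu_k}\,g$, where $g(u)=\prod_{k<i\le n}m_i(u/\bN_i)$. With $\epsilon_k=2\pi M|v|/\bN_k$, inequality (\ref{eq_lip}) gives
$$
|g(v+u)-g(u)|\le\epsilon_k,\qquad|g(v)-1|\le\epsilon_k.
$$
If $u\in\bN_k\Z$, then (\ref{eq_decouple}) equals $\widehat{\mu_k}(v)\big(g(v+u)-g(v)g(u)\big)$, which is at most $2\epsilon_k$ in modulus. Otherwise $u\notin\bN_i\Z$ for all $i\ge k$. Lemma \ref{lem_gcd}(1) then gives $|g(u)|\le\theta_1^{\lfloor(n-k)/T\rfloor}$, and (\ref{eq_decouple}) is at most $2|g(u)|+\epsilon_k$ in modulus. Let $n\to\infty$ and then $k\to\infty$.
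\end{proof}

\subsection{The main estimate} Equi-positivity would give a uniform lower bound for the tail at a suitable integer translate of every point. We prove a weaker statement that is enough: each block contains one frequency that captures a fixed proportion of its mass.

\begin{proposition}\label{prop_equi}
There are a constant $C_1\geq 1$ and infinitely many $n$ such that, for every tower, every block $R$ of $L_n$ and every $\xi\in\R$,
$$
\sigma_\xi(R)\le C_1\sup_{\lambda\in R}|\widehat\mu(\lambda-\xi)|^2.
$$
\end{proposition}

\begin{proof}
Let $s=\sup_{\lambda\in R}|\widehat\mu(\lambda-\xi)|$. For $\lambda\in R$ and $i\ge n$, put $y_i=y_i(\lambda)=(\lambda-\xi)/\bN_i$. Since $\lambda+\bN_i\Z\subset R$, formula (\ref{eq_prod}) gives
\begin{equation}\label{eq_tail}
|\widehat{\mu_i}(\lambda-\xi)|\,|\widehat{\nu_{>i}}(y_i+z)|\le s\qquad\mbox{for all }z\in\Z.
\end{equation}

\smallskip

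\noindent{\it Case 1: $\{N_n\}$ is unbounded.} Take any $n$ with $N_{n+1}\ge4\pi M$. By (\ref{eq_lip}), $|\widehat{\nu_{>n}}|\ge\frac12$ on $[-\frac12,\frac12]$. So (\ref{eq_tail}) and Lemma \ref{lem_uniform} give $\sigma_\xi(R)\le4C_0s^2$.

\smallskip

\noindent{\it Case 2: $N_n\le N_*$ for all $n$.} Put $\delta=1/(4\pi M)$, so that $|\widehat{\nu_{>i}}|\ge\frac12$ on $[-\delta,\delta]$ for all $i$. Take $\theta_2$ from Lemma \ref{lem_gcd}(2) and $J$ from Lemma \ref{lem_few}. Choose $r$ with $C_0J\theta_2^{2r}\le\frac12$, and put $t=rT$. Let $\epsilon$ be given by Lemma \ref{lem_few} for $\eta=1/(qN_*^t)$. We prove the estimate for all large $n$.

In each block of $L_{n+t}$ inside $R$, choose $\lambda$ maximizing $|\widehat{\mu_{n+t}}(\lambda-\xi)|$. Let $\Gamma$ be the set of chosen points. Then $\#\Gamma\le N_*^t$, and Lemmas \ref{lem_add} and \ref{lem_uniform} give
\begin{equation}\label{eq_sum}
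\sigma_\xi(R)\le C_0\sum_{\lambda\in\Gamma}|\widehat{\mu_{n+t}}(\lambda-\xi)|^2.
\end{equation}
Call $\lambda\in\Gamma$ {\it good} if $|\widehat{\nu_{>i}}(y_i+z)|\ge\epsilon$ for some $i$ with $n\le i\le n+t$ and some $z\in\Z$. For a good point, (\ref{eq_tail}) gives
$$
|\widehat{\mu_{n+t}}(\lambda-\xi)|\le|\widehat{\mu_i}(\lambda-\xi)|\le s/\epsilon.
$$

Distinct points of $\Gamma$ differ by an element of $G_n\setminus\bN_{n+t}\Z$. So the fractional parts of the numbers $y_{n+t}(\lambda)$ are $\eta$-separated. By Lemma \ref{lem_few}, at most $J$ points are not good. For such a point, $\dist(y_i,\Z)>\delta$ for all $n\le i\le n+t$. Applying Lemma \ref{lem_gcd}(2) to $r$ consecutive windows of length $T$, we obtain
$$
|\widehat{\mu_{n+t}}(\lambda-\xi)|^2\le\theta_2^{2r}|\widehat{\mu_n}(\lambda-\xi)|^2\le\theta_2^{2r}\sigma_\xi(R).
$$
Substituting both bounds in (\ref{eq_sum}) gives $\sigma_\xi(R)\le C_0N_*^t\epsilon^{-2}s^2+\frac12\sigma_\xi(R)$, and the proposition follows.
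\end{proof}

\noindent{\bf Proof of Theorem \ref{main2} (sufficiency).} For an orthogonal set of frequencies $\Lambda$, put
$$
\Delta(\Lambda,\xi)=1-\sum_{\lambda\in\Lambda}|\widehat\mu(\lambda-\xi)|^2.
$$
This is the squared distance in $L^2(\mu)$ from $e_\xi$ to the span of $E(\Lambda)$.

\medskip

\noindent{\bf Claim:} If a finite set $\Lambda$ lies on a tower and $\xi\in\R$, then some finite set $\Lambda'\supset\Lambda$ lies on a tower and satisfies $\Delta(\Lambda',\xi)\le\big(1-\frac1{4C_1}\big)\Delta(\Lambda,\xi)$.

\medskip

We may assume that $\Delta=\Delta(\Lambda,\xi)>0$. By Lemma \ref{lem_atom}, we can choose a large $n$ as in Proposition \ref{prop_equi} for which the blocks of $L_n$ meeting $\Lambda$ have total mass at most $1-\Delta/2$. In every other block $R$, choose $\lambda_R$ with $|\widehat\mu(\lambda_R-\xi)|^2\ge\sigma_\xi(R)/(2C_1)$. By Lemma \ref{lem_move}, the set $\Lambda'$ obtained by adding these points to $\Lambda$ lies on a tower. The added points contribute at least $\Delta/(4C_1)$, which proves the claim.

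Start with any tower and with $\Lambda=\emptyset$. Apply the claim successively along a sequence of points $\xi$ in which every rational number occurs infinitely often. The union $\Lambda_\infty$ of the resulting sets is orthogonal, and $\Delta(\Lambda_\infty,\xi)=0$ for every $\xi\in\Q$. By the Stone-Weierstrass theorem, $E(\Q)$ is complete in $L^2(\mu)$. Hence $\Lambda_\infty$ is a spectrum. \eproof

\medskip

\noindent{\bf Proof of Corollary \ref{cor_local}.} A spectrum of $\mu_n$ containing $0$ lies in $\frac1q\Z$, by Proposition \ref{prop_rational} and (\ref{eq_zero}). It is therefore a block spectrum of level $n$. Lemma \ref{lem_restrict} gives block spectra of all lower levels, and Theorem \ref{main2} applies. \eproof

\section{Self-similar measures}

In this section $\mu=\mu_{N,D}$ and $D_n=D+ND+\dots+N^{n-1}D$. Thus $\supp\mu_n=D_n/N^n$ and $\dim L^2(\mu_n)=\#D_n\le m^n$.

\subsection{Reduction to one level} We first record that spectrality excludes coincidences among the digit expansions (compare \cite{DC}).

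\begin{lemma}\label{lem_distinct}
If $\mu$ is spectral, then $\#D_n=m^n$ for all $n$.
\end{lemma}

\begin{proof}
Take a block spectrum of level $n$, and let $\beta$ be its number of blocks. Apply Lemma \ref{lem_uniform} to the indicator function of an atom $x$ and sum over the blocks. This gives
$$
\beta\mu_n(\{x\})\le1\le C_0\beta\mu_n(\{x\}).
$$
Since $\mu_n(\{0\})=m^{-n}$, every atom has mass at most $C_0m^{-n}$. If $\#D_j<m^j$ for some $j$, then $\mu_{tj}$ has an atom of mass at least $2^tm^{-tj}$ for every $t$. This is a contradiction for large $t$.
\end{proof}

The sets $D_n\bmod q$ increase with $n$, and each determines the next through $D_{n+1}=D+ND_n$. So they equal a fixed set $Y$ for all $n\ge q$. For a $q$-periodic set $S\subset\Z$, let $\rho(S)$ be the dimension of the span of the functions $y\mapsto e^{2\pi iay/q}$ on $Y$, with $a\in S$.

A block of level $n$ can be written as $R=l+\frac{N^n}{q}S$, with $l\in\frac1q\Z$ and $S$ a $q$-periodic set. We call $S$ the {\it type} of $R$ with base point $l$. By (\ref{eq_char}),
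\begin{equation}\label{eq_rank}
\dim W_R=\rho(S)\qquad(n\ge q).
\end{equation}

\begin{definition}\label{def_split}
Let $n\ge q$, and let $S\subset\Z$ be $q$-periodic. A {\it splitting} of $S$ is a $qN$-periodic set $S'\subset S$, with {\it children} $S'_c=\{a\in\Z:c+Na\in S'\}$ for $0\le c<N$, such that
\begin{enumerate}
\item[(i)] $\widehat{\mu_{n+1}}\big(N^n(a-a')/q\big)=0$ whenever $a,a'\in S'$ and $a\not\equiv a'\pmod N$;
\item[(ii)] $\sum_c\rho(S_c')=m\rho(S)$.
\end{enumerate}
\end{definition}

This notion does not depend on $n\ge q$. Indeed,
$$
\widehat{\mu_{n+1}}(N^na/q)=\widehat{\delta_D}\Big(\frac a{qN}\Big)\prod_{j=0}^{n-1}\widehat{\delta_D}\Big(\frac{N^ja}{q}\Big),
$$
and the set $\{N^ja\bmod q:0\le j<n\}$ is the same for all $n\ge q$.

\medskip

\noindent{\bf Proof of Theorem \ref{main3}.} After dividing $L$ by $q$, the matrix condition says that $\#D_k=m^k$ and that there is a block spectrum of level $k$. (Given a block spectrum, select a basis from it.) It is therefore necessary, by Theorem \ref{main2} and Lemma \ref{lem_distinct}.

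Conversely, let $L_k$ be a block spectrum of level $k$, and suppose that $\#D_k=m^k$. For $q\le n\le k$ put $L_n=L_k+N^n\Z$. These are block spectra by Lemma \ref{lem_restrict}, and $\#D_n=m^n$.

Let $q\le n<k$, and let $R=l+\frac{N^n}qS$ be a block of $L_n$. Write $L_{n+1}\cap R=l+\frac{N^n}qS'$. The nonempty children of $S'$ are the types of the blocks of $L_{n+1}$ inside $R$, with base points $l+cN^n/q$. Definition \ref{def_split}(i) clearly holds. The map $f\mapsto\big(f(\cdot+d/N^{n+1})\big)_{d\in D}$ embeds the span of these blocks in $W_R^{\,m}$. So $\sum_c\rho(S'_c)\le m\rho(S)$ by (\ref{eq_rank}). Summed over all blocks $R$, both sides equal $m^{n+1}$. Hence equality holds for each $R$, and $S'$ is a splitting of $S$.

Let $\mathcal S_0$ be the family of all $2^q$ subsets of $\Z$ that are $q$-periodic. Let $\mathcal S_{t+1}$ consist of the sets that have a splitting with all children in $\mathcal S_t$. The empty set belongs to every $\mathcal S_t$. These families decrease and each determines the next, so they equal a fixed family $\mathcal S_\infty$ for $t\ge2^q$. By induction on $t\le 2^q$, every type of every block of $L_{k-t}$ lies in $\mathcal S_t$. In particular, the blocks of $L_q$ have types in $\mathcal S_\infty$.

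Now suppose that we have a block spectrum of level $n\ge q$, with types in $\mathcal S_\infty$, and that $\#D_n=m^n$. Replace each block $l+\frac{N^n}qS$ by $l+\frac{N^n}qS'$, where $S'$ is a splitting with children in $\mathcal S_\infty$. New blocks with the same parent are orthogonal in $L^2(\mu_{n+1})$ by (i). New blocks with different parents are orthogonal because $\widehat{\mu_n}$ vanishes at their differences. By (ii) and (\ref{eq_rank}), their dimensions add up to $m^{n+1}\ge\#D_{n+1}$. So they form a block spectrum of level $n+1$, with types in $\mathcal S_\infty$, and $\#D_{n+1}=m^{n+1}$.

By induction there are block spectra of all levels, and $\mu$ is spectral by Theorem \ref{main2}. Finally, a suitable $q$ is found by factoring $P_D$. The condition then involves finitely many matrices over a cyclotomic field, so it can be checked by an algorithm. \eproof

\subsection{Dependence on cyclotomic factors}

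\mbox{}\smallskip

\noindent{\bf Proof of Theorem \ref{main4}.} Choose $q$ for $D'$; it then works for $D$ as well. Fix $n$, and let $L$ be a block spectrum of level $k=n+q$ for $\mu_{N,D}$. By Lemma \ref{lem_distinct} and (\ref{eq_rank}), the numbers $\rho(S)$ for its blocks add up to $m^k$.

Let $\widetilde\mu_k$ be the convolution of $k$ factors in base $N$ that uses the digits $D'$ in the first $n$ places and $D$ in the last $q$ places. Every rational zero of $\widehat{\delta_D}$ is a zero of $\widehat{\delta_{D'}}$. So the blocks of $L$ are orthogonal in $L^2(\widetilde\mu_k)$. The set $N^k\supp\widetilde\mu_k$ contains $D_q$, so its reduction modulo $q$ contains $Y$. By (\ref{eq_char}), a block of type $S$ spans a subspace of $L^2(\widetilde\mu_k)$ of dimension at least $\rho(S)$. Since $\dim L^2(\widetilde\mu_k)\le m^k$, the set $L$ is a block spectrum for $\widetilde\mu_k$.

By Lemma \ref{lem_restrict}, $\mu_{N,D'}$ has a block spectrum of level $n$. As $n$ is arbitrary, Theorem \ref{main2} applies. \eproof

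\subsection{Explicit classes}

\mbox{}\smallskip

\noindent{\bf Proof of Theorem \ref{main5}.} Write $N=p^aN'$ with $p\nmid N'$. Suppose first that $\mu$ is spectral. By Lemma \ref{lem_distinct}, a block spectrum of level $n$ has at least $m^n/q$ blocks. Choose one point from each block. At least $m^n/q^2$ of these points lie in one coset of $\Z$.

The difference $u$ of two such points is an integer with $\widehat{\delta_D}(u/N^j)=0$ for some $j\le n$. The denominator $s$ of $u/N^j$ divides a power of $N$, and $\Phi_s\mid P_D$. Hence $v_p(s)\in I_p$. Taking $n$ large, we see that $a\ge1$. We also see that $v_p(u)=aj-v_p(s)$ takes at most $hn$ values, where $h$ is the number of residue classes modulo $a$ met by $I_p$.

A set of integers whose nonzero differences have at most $r$ distinct $p$-adic valuations has at most $p^r$ elements. So $m^n\le q^2p^{hn}$ for all large $n$, and $m\le p^h\le p^{\#I_p}$. On the other hand, $p^{\#I_p}=\prod_{i\in I_p}\Phi_{p^i}(1)$ divides $P_D(1)=m$. Thus $m=p^{\#I_p}$ and $h=\#I_p$, which are the stated conditions.

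Conversely, assume these conditions. The exponents $aj-i$, with $1\le j\le n$ and $i\in I_p$, are distinct. Hence
$$
L=(N')^n\sum_{j=1}^n\sum_{i\in I_p}p^{aj-i}\{0,1,\dots,p-1\}
$$
has $m^n$ elements. A nonzero difference $u$ has $v_p(u)=aj-i$ for one of these pairs $(j,i)$. Then $u/N^j$ has denominator $p^i$, so $\widehat{\mu_n}(u)=0$. Thus $L$ is a spectrum of $\mu_n$, and $\mu$ is spectral by Corollary \ref{cor_local}.

The hypothesis is immediate when $N$ is a power of $p$. Suppose that $\#D\le4$ and $p\mid\#D$, and let $P_D(\zeta)=0$ with $\zeta$ a primitive $s$-th root of unity. A vanishing sum of at most four unimodular numbers consists of antipodal pairs or of one equilateral triangle. Hence $p\mid s$. These configurations are preserved when $\zeta$ is replaced by $\zeta^c$, where $c\equiv1\pmod{p^{v_p(s)}}$ and $c\equiv0\pmod{s/p^{v_p(s)}}$. Since $\zeta^c$ has order $p^{v_p(s)}$, we get $v_p(s)\in I_p$. \eproof

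\medskip

For example, $D=\{0,1,8,9\}$ has $I_2=\{1,4\}$. So $\mu_{N,D}$ is spectral exactly when $v_2(N)\notin\{0,1,3\}$.

\medskip

\noindent{\bf Proof of Corollary \ref{cor_tile}.} Let $K=K(N,D)$. Comparing Lebesgue measures in $N^nK=K+D_n$ shows that $\#D_n=N^n$ and that these translates of $K$ are essentially disjoint. Hence $\mu_{N,D}$ is normalized Lebesgue measure on $K$. Since $K=K(N^n,D_n)$, the set $D_n$ tiles $\Z$ by Theorem \ref{thm_known}(2). Then $\mu_n$ is spectral by Theorem \ref{thm_known}(1), and Corollary \ref{cor_local} applies. \eproof

\section{Remarks and open questions}

\subsection{Blocks and Hadamard triples} Theorem \ref{main3} is a finite criterion, but the level $q+2^q$ is very large, and we have a closed form only in the setting of Theorem \ref{main5}. We do not settle the suggestion of \cite{AHL,AL} that all spectral self-similar measures arise from product-form Hadamard triples. A related question is whether Corollary \ref{cor_local} has a converse.

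\medskip

{\bf (Qu 2):} If $\mu_{N,D}$ is spectral, must every $\mu_n$ be spectral?

\medskip

The proof of Theorem \ref{main5} gives a positive answer under its hypothesis. In general, Theorem \ref{main2} shows that any failure of orthogonality can be confined to blocks of at most $q$ frequencies.

\subsection{Unbounded digits} We used the bound on the digits to obtain a single denominator $q$. For the standard digits $B_n\subset\{0,\dots,N_n-1\}$ of \cite{AFL}, no such denominator need exist, even when $\#B_n$ is bounded.

\medskip

{\bf (Qu 3):} Is there a similar criterion for Cantor-Moran measures with standard digits and bounded $\#B_n$?

\begin{thebibliography}{99}

\bibitem{AFL}
L.-X. An, X.-Y. Fu, C.-K. Lai, On spectral Cantor-Moran measures and a variant of Bourgain's sum of sine problem, Adv. Math. 349 (2019), 84--124.

\bibitem{AHL}
L.-X. An, X.-G. He, C.-K. Lai, Classification of spectral self-similar measures on four-digit elements, Asian J. Math. 27 (2023).

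\bibitem{AL}
L.-X. An, C.-K. Lai, Product-form Hadamard triples and its spectral self-similar measures, Adv. Math. 431 (2023), 109257.

\bibitem{AW}
L.-X. An, C. Wang, On self-similar spectral measures, J. Funct. Anal. 280 (2021), 108821.

\bibitem{CDL}
Y.-S. Cao, Q.-R. Deng, M.-T. Li, Spectrality of Moran-type measures generated by two-element and three-element digit sets, arXiv:2607.23071.

\bibitem{CM}
E. M. Coven, A. Meyerowitz, Tiling the integers with translates of one finite set, J. Algebra 212 (1999), 161--174.

\bibitem{D}
X.-R. Dai, When does a Bernoulli convolution admit a spectrum?, Adv. Math. 231 (2012), 1681--1693.

\bibitem{DHLau}
X.-R. Dai, X.-G. He, K.-S. Lau, On spectral $N$-Bernoulli measures, Adv. Math. 259 (2014), 511--531.

\bibitem{DC}
Q.-R. Deng, J.-B. Chen, Uniformity of spectral self-affine measures, Adv. Math. 380 (2021), 107568.

\bibitem{DHL}
D. E. Dutkay, J. Haussermann, C.-K. Lai, Hadamard triples generate self-affine spectral measures, Trans. Amer. Math. Soc. 371 (2019), 1439--1481.

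\bibitem{DJ}
D. E. Dutkay, P. E. T. Jorgensen, Probability and Fourier duality for affine iterated function systems, Acta Appl. Math. 107 (2009), 293--311.

\bibitem{FS}
X.-Y. Fu, Z.-J. Song, Rational spectra for finite Hadamard pairs and bounded spectral sets on the real line, arXiv:2607.19858.

\bibitem{F}
B. Fuglede, Commuting self-adjoint partial differential operators and a group theoretic problem, J. Funct. Anal. 16 (1974), 101--121.

\bibitem{JP}
P. E. T. Jorgensen, S. Pedersen, Dense analytic subspaces in fractal $L^2$-spaces, J. Anal. Math. 75 (1998), 185--228.

\bibitem{La}
I. \L aba, The spectral set conjecture and multiplicative properties of roots of polynomials, J. London Math. Soc. 65 (2002), 661--671.

\bibitem{LW}
I. \L aba, Y. Wang, On spectral Cantor measures, J. Funct. Anal. 193 (2002), 409--420.

\bibitem{LLR}
C.-K. Lai, K.-S. Lau, H. Rao, Classification of tile digit sets as product-forms, Trans. Amer. Math. Soc. 369 (2017), 623--644.

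\bibitem{LMW}
W. Li, J. J. Miao, Z. Wang, Spectrality of random convolutions generated by finitely many Hadamard triples, Nonlinearity 37 (2024); arXiv:2203.11619.

\bibitem{LWZ}
J.-C. Liu, J.-J. Wang, J. Zheng, Spectrality of product-form self-similar measures and tiles, arXiv:2603.21031.

\bibitem{Lu}
Z.-Y. Lu, Integer reciprocal contraction ratios of self-similar spectral measures, arXiv:2611.38773.

\bibitem{S}
R. S. Strichartz, Mock Fourier series and transforms associated with certain Cantor measures, J. Anal. Math. 81 (2000), 209--238.

\end{thebibliography}
\end{document}
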